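\documentclass[pre,aps,twocolumn]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\D}{\mathcal{D}}
\newcommand{\FD}{\mathrm{FD}}
\newcommand{\MB}{\mathrm{MB}}
\newcommand{\Prob}{\mathrm{Prob}}
\begin{document}
\title{Phase diagram of statistically interacting quantum gas in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large-$\D$ thermodynamics of the generalized nonlinear
Schr{\"o}dinger model, a $\D$-dimensional quantum gas with statistical
interaction of strength $c$, for arbitrary dependence of $c$ on $\D$. In finite
$\D$ the pressure is proved to be analytic. For $\D\to\infty$ it is obtained
with vanishing relative error in every regime of temperature, chemical
potential, and coupling. The known boson and fermion transitions in $\D=\infty$
are the end points of a line of first-order transitions, realized for
$c\sim e^{-\gamma\D/4}$. We give the transition temperature, the latent heat,
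and the rounding at large $\D$ in closed form. The critical profile at the
fermion end is universal if $c\gg\D^{-1/4}$ and changes at $c\sim\D^{-1/4}$. At
fixed $c$ the low-temperature phase is not an ideal fermion gas. Its pressure at
given chemical potential is larger by a factor that we evaluate exactly in the
ground state.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Measurements on one-dimensional quantum gases have recently reached the
thermodynamics of particles that obey a generalized Pauli principle
\cite{Wei26}. The principle is due to Haldane \cite{Hald91} and its statistical
mechanics to Wu \cite{Wu94}. It makes sense in any dimension $\D$. It thus
offers a rare chance to follow an interacting gas from boson to fermion behavior
without perturbation theory.

In $\D=1$ the subject rests on firm ground. Yang and Yang \cite{YY69} derived
the thermodynamics of the nonlinear Schr{\"o}dinger (NLS) model \cite{LL63} from
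an integral equation, which they solved by iteration and found to be free of
phase transitions. Their formula for the pressure was proved in
Ref.~\cite{DLP89}, and their existence argument was extended to other dispersion
laws in Ref.~\cite{MC12}. Bernard and Wu \cite{BW94} recognized the equation as
that of a statistical interaction.

Potter, M{\"u}ller, and Karbach carried this approach to $\D>1$, first for
fractional statistics \cite{PMK07a} and then for a generalized NLS model with
coupling $c$ \cite{PMK07b}. The latter work is our point of departure and the
closest one known to us. Its authors expected, without proof, that no transition
occurs for $c>0$ in finite $\D$. For $\D\to\infty$ they replaced the model by
the ideal Fermi-Dirac (FD) gas and found a continuous transition at $T_v/e$,
where $T_v$ is a reference temperature set by the density. The ideal
Bose-Einstein (BE) gas, $c=0$, has instead a first-order transition at $T_v$.
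Two questions remain. The replacement was argued at fixed fugacity, whereas the
transition occurs at a fugacity exponentially large in $\D$. Is it valid there?
And how are the two transitions connected?

Here we answer both questions by estimates that are uniform in all parameters.
The central results are the equation of state (\ref{eq:uniform}),
(\ref{eq:edgelimit}) and the phase diagram (\ref{eq:Tc}), (\ref{eq:phase}). The
latter contains both earlier transitions as special cases. The replacement by
the FD gas turns out to be incorrect for the pressure below the transition,
although the leading-order isochore inferred from it is correct.

In Sec.~\ref{sec:statint} we define the model and prove analyticity in finite
$\D$. In Sec.~\ref{sec:analysis} we bound the pressure and find its large-$\D$
asymptotics. In Sec.~\ref{sec:results} we derive the phase diagram and the
scaling laws near the transition. Section~\ref{sec:concl} sums up.

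\section{Statistical interaction}\label{sec:statint}

\subsection{Generalized NLS model}

We set $k_B=1$, take the kinetic energy to be $k^2=|\mathbf{k}|^2$, and write
$\nu\doteq\D/2$. The statistical interaction of Ref.~\cite{PMK07b} is the
operator $1-P$, where $P$ is convolution with the probability density
\begin{equation}\label{eq:kernel}
\kappa(\mathbf{q})=\frac{\Gamma(\D)}{\pi^{\nu}\Gamma(\nu)}\,
\frac{c^{\D}}{(c^2+q^2)^{\D}},\qquad c>0.
\end{equation}
This is the distribution of $\mathbf{q}=c\,\mathbf{G}/|\mathbf{G}'|$ for
independent standard Gaussian vectors $\mathbf{G},\mathbf{G}'$ in
$\mathbb{R}^\D$. For $\D\geq5$ it follows that
\begin{equation}\label{eq:moments}
\langle q^2\rangle=\frac{c^2\D}{\D-2},\qquad
\langle q^4\rangle=\frac{c^4\D(\D+2)}{(\D-2)(\D-4)}.
\end{equation}
We absorb a factor $(4\pi)^\nu$ in the unit of volume and abbreviate
$\int_k\doteq\pi^{-\nu}\int d^\D k$, so that
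\begin{equation}
\int_k g(k^2)=\frac{1}{\Gamma(\nu)}\int_0^\infty dE\,E^{\nu-1}g(E).
\end{equation}
The functions
\begin{equation}
F(x)\doteq T\ln(1+e^{-x/T}),\quad B(x)\doteq-T\ln(1-e^{-x/T})
\end{equation}
are convex and decreasing, and $B(B(x))=x$ for $x>0$. The model is defined by
the Yang-Yang and Lieb-Liniger equations
\begin{align}
f&=F(\epsilon), & \epsilon&\doteq k^2-\mu-Pf,\label{eq:YY}\\
n&=\theta\,(1+Pn), & \theta&\doteq(1+e^{\epsilon/T})^{-1}.\label{eq:LL}
\end{align}
The pressure $p$, the density $\rho=1/v$, and the energy per particle $u$ are
\begin{equation}
p=\int_kf,\qquad\rho=\int_kn,\qquad\rho u=\int_kk^2n.
\end{equation}
In these units the reference temperature of Ref.~\cite{PMK07b} is
$T_v=\rho^{1/\nu}$. Equation~(\ref{eq:YY}) is equivalent to
\begin{equation}\label{eq:YY2}
f-Pf=\mu-k^2+B(f).
\end{equation}

The operator $P$ is symmetric and preserves positivity, constants, and
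integrals. We call a function \emph{bell-shaped} if it is a nonnegative,
nonincreasing function of $k$. Products and convolutions of bell-shaped
functions are bell-shaped.

\subsection{Solution in finite $\D$}\label{sec:exist}

Let $\D\geq1$, $T>0$, and $\mu$ be arbitrary. Following Ref.~\cite{YY69} we
iterate $f_{j+1}=F(k^2-\mu-Pf_j)$ from $f_0=0$. The $f_j$ are continuous and
bell-shaped, decay like Gaussians, and increase with $j$. The traditional bound
on this sequence \cite{YY69,MC12} covers all $\mu$ only if
$\langle q^2\rangle=\infty$, that is, for $\D\leq2$. We use a different one.

From $f_j\leq f_{j+1}$ we have $f_j-Pf_j\leq\mu-k^2+B(f_j)$. Set
$g=(f_j-T)_+$, where $x_\pm\doteq\max(\pm x,0)$, and $\mu_1=\mu+B(T)$. If $g$
does not vanish identically, it is positive on a ball $k<r$, where
\begin{equation}\label{eq:ball}
g-Pg\leq\mu_1-k^2.
\end{equation}
The left side has a nonnegative integral over the ball. Hence
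$r^2\leq r_1^2\doteq\mu_1(1+1/\nu)$. At $k=0$, Eq.~(\ref{eq:ball}) now gives
$g(0)\,\Prob(q>r_1)\leq\mu_1$. The $f_j$ are therefore uniformly bounded and
converge to a bell-shaped solution $f$.

Any bounded solution has Gaussian decay and satisfies $\sup\theta<1$. The
difference $g$ of two bounded solutions thus obeys
$\sup|g|\leq\lambda\sup|g|$ with some $\lambda<1$, so the solution is unique.
Likewise Eq.~(\ref{eq:LL}) has the unique bounded solution
$n=\sum_{j\geq0}(\theta P)^j\theta$, which is bell-shaped.

\subsection{Absence of phase transition}\label{sec:analytic}

The function $y=Pf$ solves $y-PF(k^2-\mu-y)=0$ in the Banach space of bounded
continuous functions. The left side is analytic in $(y,T,\mu,c)$ near real
points, because $\kappa$ is analytic in $c$ as an element of $L^1$ and $F$ has a
locally uniform Gaussian bound. Its derivative $1-P\theta$ with respect to $y$
is invertible. By the implicit function theorem, \emph{$p$ is real analytic in
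$(T,\mu,c)$ for all $T,c>0$, all $\mu$, and every finite $\D$.}

Derivatives of $p$ follow from a standard duality \cite{YY69,MC12}. If
$g=\theta(g_0+Pg)$, then multiplication by $1+Pn$ and integration give
$\int_kg=\int_kng_0$. By differentiating (\ref{eq:YY}) and (\ref{eq:LL}) we find
$\partial_\mu f=n$ and three more equations of this form, for
\begin{align*}
g&=T\partial_Tf+\mu\partial_\mu f-f, & g_0&=k^2,\\
g&=\partial_\mu n, & g_0&=(1-\theta)(1+Pn)/T,\\
g&=\partial_cf, & g_0&=(\partial_cP)f.
\end{align*}
In the last case, $\int_knPf$ at fixed $n,f$ is proportional to the average of
the bell-shaped function $n*f$ at the point $c\,\mathbf{G}/|\mathbf{G}'|$. This
average does not increase with $c$. We obtain
\begin{equation}\label{eq:thermo}
\begin{gathered}
\rho=\partial_\mu p,\qquad \rho u=T\partial_Tp+\mu\rho-p,\\
\partial_\mu\rho>0,\qquad\partial_cp\leq0.
\end{gathered}
\end{equation}
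The scaling law
$p(\lambda T,\lambda\mu,\sqrt{\lambda}\,c)=\lambda^{\nu+1}p(T,\mu,c)$ then
implies
\begin{equation}\label{eq:virial}
\rho u=\nu p-\tfrac12c\,\partial_cp\geq\nu p.
\end{equation}

Since $F$ is jointly convex in $(T,x)$ and decreasing in $x$, each $f_j$ is
jointly convex in $(T,\mu)$, and so is $p$. Furthermore
$p\geq p_\FD\doteq\int_kF(k^2-\mu)$. Hence $\rho$ increases from $0$ to $\infty$
with $\mu$ and has an analytic inverse. All isochores, isobars, isotherms, and
response functions are analytic, as was expected in Ref.~\cite{PMK07b}.

\section{Thermodynamic analysis of generalized NLS model}\label{sec:analysis}

From here on $\D\geq5$. We write $m\doteq\mu/\nu$ and denote by
$V(E)\doteq E^\nu/\Gamma(\nu+1)$ the volume of the ball $k^2<E$.

\subsection{Reference pressures}\label{sec:ref}

Besides $p_\FD$ we use the Maxwell-Boltzmann (MB) pressure
$p_\MB=T^{\nu+1}e^{\mu/T}$ and, for $\mu>0$,
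\begin{equation}\label{eq:pS}
p_0\doteq\frac{\mu^{\nu+1}}{\Gamma(\nu+2)},\qquad
p_S\doteq\frac{\nu-1}{\nu+1}\,\frac{(\mu+m)^{\nu+2}}{c^2\,\Gamma(\nu+3)}.
\end{equation}
For $\mu\leq0$ we set $p_0=p_S=0$. The first quantity is the FD pressure at
$T=0$. The second will emerge as the pressure of a weakly coupled sea with
occupancies of order $c^{-2}$. The ratio
\begin{equation}\label{eq:ratio}
\frac{p_S}{p_0}=\frac{\nu(\nu-1)}{(\nu+1)(\nu+2)}
\Big(1+\frac1\nu\Big)^{\nu+2}\frac{m}{c^2}
\end{equation}
lies between two fixed multiples of $m/c^2$ and is asymptotic to $em/c^2$ as
$\D\to\infty$.

The link between $p_S$ and the model is an exact factorization of $1-P$. Let $N$
be the fundamental solution of $-\Delta$ in $\mathbb{R}^\D$. By Newton's
theorem, $N-PN=\langle[N(k)-N(q)]_+\rangle$, where the average is over
$\mathbf{q}$. Moreover,
\begin{equation*}
\int d^\D k\,k^j\,[N(k)-N(q)]_+=\frac{q^{j+2}}{(j+2)(\D+j)}.
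\end{equation*}
With (\ref{eq:moments}) we see that $N-PN$ is $\sigma$ times a radial
probability density of second moment $\delta$, where
\begin{equation}
\sigma=\frac{c^2}{4(\nu-1)},\qquad\delta=\frac{\nu\,c^2}{2(\nu-2)}.
\end{equation}
Let $Q$ be convolution with that density. For continuous $g$ of compact support
whose Laplacian is a finite measure, we have
\begin{equation}\label{eq:factor}
g-Pg=-\sigma\,Q\Delta g.
\end{equation}

For $\mu>0$ put $E_*=\mu+m$, let $I$ be the indicator function of $k^2<E_*$, and
define
\begin{equation}
n_S\doteq\frac{(E_*-k^2)_+}{2\D\sigma},\qquad
h\doteq\frac{(E_*-k^2)_+^2}{4(\D+2)\sigma}.
\end{equation}
Then $-\sigma\Delta h=(\mu-k^2)I$, while $-\sigma\Delta n_S$ equals $I$ minus a
positive surface measure. Therefore
\begin{equation}\label{eq:trial}
h-Ph=Q[(\mu-k^2)I],\qquad n_S-Pn_S\leq\chi\doteq QI.
\end{equation}
Note that $0\leq\chi\leq1$ and $\int_k\chi=V(E_*)$. From
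$\int_k(E-k^2)_+^j=j!\,E^{\nu+j}/\Gamma(\nu+j+1)$ we also find
\begin{equation}\label{eq:both}
\int_kh=\int_k(\mu-k^2)\,n_S=p_S.
\end{equation}

\subsection{Bounds on the pressure}\label{sec:bounds}

For a lower bound we split $f=\chi f+(1-\chi)f$. Equations (\ref{eq:trial}),
(\ref{eq:YY2}), and (\ref{eq:both}) give
\begin{equation*}
\int_k\chi f\geq\int_k(n_S-Pn_S)f=\int_kn_S(f-Pf)\geq p_S.
\end{equation*}
In the second part we use $f\geq F(k^2-\mu)$. Because $F$ decreases,
$\int_k\chi F\leq\int_kIF$. Thus
\begin{equation}\label{eq:lower}
p\geq p_S(\mu)+\int_{k^2>E_*}F(k^2-\mu).
\end{equation}

For an upper bound we choose any $\eta>0$ and let primes denote quantities at
$\mu'=\mu+\delta+\eta$. Consider $\omega\doteq k^2-\mu+h'-Ph'$. The function
$(\mu'-k^2)I'$ is bounded below by $\mu'-k^2$ and also by $-m'I'$. Since
$Qk^2=k^2+\delta$, Eq.~(\ref{eq:trial}) yields
\begin{equation}\label{eq:omega}
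\omega\geq\eta,\qquad\omega\geq k^2-\mu-m'\chi'.
\end{equation}
Let $g=(f-h')_+$. Where $g>0$, Eq.~(\ref{eq:YY2}) implies
\begin{equation*}
g-Pg\leq B(f)-\omega\leq B(g)-\omega.
\end{equation*}
The tangent to the convex function $B$ at the point $B(g)$ has slope
$-(e^{g/T}-1)$. Therefore
\begin{equation}\label{eq:tangent}
B(\omega)\geq g+(e^{g/T}-1)(g-Pg),
\end{equation}
which is trivially true also where $g=0$. By the symmetry of $\kappa$, the
integral of the last term is a positive multiple of
\begin{equation*}
\iint\kappa(\mathbf{k}-\mathbf{k}')\big[e^{g(k)/T}-e^{g(k')/T}\big]
\big[g(k)-g(k')\big]\geq0.
\end{equation*}
Hence $p\leq\int_kh'+\int_kg\leq p_S(\mu')+\int_kB(\omega)$.

For $k^2<E_*'$ we use $B(\omega)\leq B(\eta)$. For $k^2>E_*'$ we have
$k^2-\mu-m'\geq\eta$, so (\ref{eq:omega}) and convexity give
$B(\omega)\leq B(k^2-\mu)+\chi'B(\eta)$. The result is
\begin{equation}\label{eq:upper}
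p\leq p_S(\mu')+2B(\eta)V(E_*')+\int_{k^2>E_*'}B(k^2-\mu).
\end{equation}
The bounds (\ref{eq:lower}) and (\ref{eq:upper}) hold for all
$T,\mu,c,\eta>0$. For $\mu\leq0$ the same argument, with $h'$ replaced by zero,
gives $p_\FD\leq p\leq p_{\mathrm{BE}}\doteq\int_kB(k^2-\mu)$.

\subsection{Uniform equation of state}\label{sec:uniform}

Put $p_*\doteq p_S+p_\FD$. We now show that \emph{there is an absolute constant
$C$ such that for all $\D\geq5$, all $T,c>0$, and all $\mu$,}
\begin{equation}\label{eq:uniform}
\left|\frac{p}{p_S+p_\FD}-1\right|\leq
C\left(\sqrt{\frac{p_0}{p_S+p_\FD}}+e^{-\D/50}\right).
\end{equation}
The value of $C$ may change from line to line.

For $\mu\leq0$ the claim follows from the fugacity series, which give
$p_{\mathrm{BE}}-p_\FD\leq2^{-\nu}p_{\mathrm{BE}}$. Let $\mu>0$ and
$\tau\doteq T/m$. Since $F(x)\leq x_-+T\ln2$ and
$V(E_*)\leq eV(\mu)\leq Cp_0/m$, the lower bound (\ref{eq:lower}) implies
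\begin{equation}\label{eq:low2}
p\geq p_*-C(1+\tau)p_0.
\end{equation}

By (\ref{eq:thermo}), an upper bound at the coupling $c_1=\min(c,\sqrt m)$ is
also one at $c$. We apply (\ref{eq:upper}) at $c_1$ with $\eta=c_1^2$. Then
$\mu'/\mu\leq1+7c_1^2/(2\nu m)$. In view of (\ref{eq:ratio}), the first term of
(\ref{eq:upper}) is at most $p_S(\mu,c)+Cp_0$. In the second term we use
$V(E_*')\leq Cp_0/m$, $p_0m/c_1^2\leq Cp_*$, and
$B(\eta)\leq T\ln(1+T/\eta)\leq T^{3/2}/c_1$. This gives
\begin{equation}\label{eq:up2}
p\leq p_*+Cp_0+C\sqrt{\tau^3p_0\,p_*}+J,
\end{equation}
where
\begin{align*}
J&\doteq\int_{k^2>\mu}(B-F)(k^2-\mu)\\
&=\sum_{l\geq1}\frac{T}{l}\int_{k^2>\mu}e^{-2l(k^2-\mu)/T}
\leq\frac{\pi^2T}{6}\int_{k^2>\mu}e^{-2(k^2-\mu)/T}.
\end{align*}
The last step holds because $E^{\nu-1}$ increases, so that the $l$th integral is
at most $1/l$ times the first.

If $\tau\leq5/3$, the inequality $E^{\nu-1}\leq\mu^{\nu-1}e^{(E-\mu)/m}$ for
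$E>\mu$ shows that $J\leq Cp_0$. If $\tau>5/3$, we extend the integral to all
$k$ and also use $p_0\leq m(em)^\nu$ to get
\begin{equation*}
\frac{J}{p_\MB}\leq C\Big(\frac{e^{1/\tau}}{2}\Big)^{\nu},\qquad
\frac{\tau^3p_0}{p_\MB}\leq e^2\Big(\frac{e^{1-1/\tau}}{\tau}\Big)^{\nu-2}.
\end{equation*}
Both are at most $Ce^{-\D/25}$. In this range $p_\FD\geq p_\MB/7$. Indeed,
$F(x)\geq\frac12Te^{-x/T}$ for $x>0$, and by Cantelli's inequality a gamma
variable of mean and variance $\nu$ exceeds $3\nu/5$ with probability at least
$2/7$. In both cases, therefore,
\begin{equation*}
(1+\tau^3)p_0+J\leq CR,\qquad R\doteq p_0+e^{-\D/25}p_\FD\leq2p_*.
\end{equation*}
Now (\ref{eq:low2}) and (\ref{eq:up2}) give $|p-p_*|\leq C\sqrt{Rp_*}$, which
proves (\ref{eq:uniform}).

\subsection{Fermi edge}\label{sec:edge}

Equation~(\ref{eq:uniform}) is asymptotically exact unless $p_*$ is comparable
to $p_0$. To treat that case, let $\D\to\infty$ with $\mu>0$ and
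\begin{equation}\label{eq:regime}
a_\D\doteq\frac{c^2}{m}\to a\in(0,\infty),\quad
\tau_\D\doteq\frac{T}{m}\to\tau\in[0,1).
\end{equation}
Denote by $F_\tau$ the function $F$ at temperature $\tau$, with $F_0(x)=x_-$.
Let $\phi_\D(x)$ be the value of $f/m$ at $k^2=\mu+mx$. Then
\begin{gather}
\phi_\D(x)=F_{\tau_\D}\big(x-\langle\phi_\D(x+X_\D)\rangle\big),
\label{eq:phiD}\\
\frac{p}{p_0}=\frac{\nu+1}{\nu}\int_{-\nu}^\infty dx
\Big(1+\frac{x}{\nu}\Big)^{\nu-1}\phi_\D(x),\label{eq:pphi}
\end{gather}
where $X_\D=(2\mathbf{k}\cdot\mathbf{q}+q^2)/m$. At fixed $x$, the
representation $\mathbf{q}=c\,\mathbf{G}/|\mathbf{G}'|$ shows that $X_\D$ has
bounded fourth moments for large $\D$. It also shows that $X_\D$ converges in
distribution to a Gaussian variable $X$ of mean $a$ and variance $2a$. The
limiting kernel of Ref.~\cite{PMK07b}, taken at fixed $k$, has the shift but not
the spread.

To pass to the limit we need bounds on $\phi_\D$. Take $\eta=m$ and
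$H=h'+B(\eta)$. By (\ref{eq:omega}), $H-PH\geq\mu-k^2+B(H)$, which means
$H\geq F(k^2-\mu-PH)$. Induction over the iterates $f_j$ gives $f\leq H$. Also
$PH\leq H+m'$ by (\ref{eq:omega}), and $B(m)<m$. For large $\D$ we conclude that
\begin{equation}\label{eq:apriori}
\begin{aligned}
\phi_\D(x)&\leq(x_0-x)_+^2/(2a_\D)+1,\\
\phi_\D(x)&\leq\tau_\D\,e^{(3-x)/\tau_\D}\qquad(x\geq x_0),
\end{aligned}
\end{equation}
where $x_0=(E_*'-\mu)/m\to2+a/2$.

The $\phi_\D$ are monotonic. By Helly's theorem, every subsequence has a further
subsequence that converges pointwise to some $\phi$. The limit has at most
countably many discontinuities and $X$ has a density. The averages in
(\ref{eq:phiD}) are uniformly integrable by (\ref{eq:apriori}) and the moment
bound. They therefore converge, and
\begin{equation}\label{eq:edge}
\phi(x)=F_\tau\big(x-\langle\phi(x+X)\rangle\big).
\end{equation}
This equation has only one solution that is $O(1+x_-^2)$ and vanishes at
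$+\infty$. To see this, let $S_j$ be the random walk with $S_0=0$ and steps
distributed as $X$. Since $F_\tau$ has Lipschitz constant one, the difference
$g$ of two solutions obeys $|g(x)|\leq\langle|g(x+S_j)|\rangle$. The right side
tends to zero as $j\to\infty$ because the drift is positive.

The weight in (\ref{eq:pphi}) is at most $\max(e^x,e^{x/2})$. Dominated
convergence thus proves that \emph{in the regime (\ref{eq:regime}),}
\begin{equation}\label{eq:edgelimit}
\frac{p}{p_0}\to A(a,\tau)\doteq\int_{-\infty}^\infty dx\,e^x\phi(x).
\end{equation}
For the FD gas $\phi$ is replaced by $F_\tau$, so that
\begin{equation}
\frac{p_\FD}{p_0}\to A(\infty,\tau)\doteq\frac{\pi\tau}{\sin\pi\tau}.
\end{equation}
The average in (\ref{eq:edge}) is strictly positive. Hence
\begin{equation}\label{eq:strict}
A(a,\tau)>A(\infty,\tau)\qquad(0<a<\infty).
\end{equation}

The limit (\ref{eq:edgelimit}) extends to $a=\infty$. By monotonicity in $c$ it
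suffices to show that $A(a,\tau)\to A(\infty,\tau)$ as $a\to\infty$. Let
$a\geq1$, let $\theta(x)$ be $-F_\tau'$ at the argument appearing in
(\ref{eq:edge}), and let $\|\cdot\|$ be the norm of $L^2(e^xdx)$. Convexity
gives $\phi-F_\tau\leq\theta\,\langle\phi(x+X)\rangle$. From
$\theta^2\leq\theta\leq-\phi'$ we get $\|\theta\|^2\leq A(a,\tau)\leq
A(1,\tau)$. From (\ref{eq:apriori}) for $x<0$ and $\phi(x)\leq\phi(0)$ for $x>0$
we get $\|\phi\|=O(a)$. The averaging operator has norm at most
$\langle e^{-X/2}\rangle=e^{-a/4}$. By the Cauchy-Schwarz inequality,
$A(a,\tau)-A(\infty,\tau)=O(ae^{-a/4})$.

All regimes are now covered. For $\mu\leq0$, Eq.~(\ref{eq:uniform}) suffices.
Any sequence of states with $\mu>0$ has a subsequence along which $a_\D$ and
$\tau_\D$ have limits in $[0,\infty]$. If $a>0$ and $\tau<1$,
Eq.~(\ref{eq:edgelimit}) applies. Otherwise $p_0/p_*\to0$ and
(\ref{eq:uniform}) gives $p/p_*\to1$. This is clear for $a=0$. For $\tau\geq1$
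it holds because $p_\FD$ increases with $T$ and $A(\infty,\tau)$ diverges as
$\tau\to1$.

\section{Results}\label{sec:results}

We now fix the density and choose units with $\rho=T_v=1$. Then $c$ is the
reduced coupling $c_v=c/\sqrt{T_v}$ of Ref.~\cite{PMK07b}. By (\ref{eq:thermo}),
the free energy per particle and the energy are
\begin{equation}\label{eq:psi}
\psi(T)=\max_\mu\,[\mu-p(T,\mu)],\qquad u=\psi-T\partial_T\psi.
\end{equation}
The joint convexity of $p$ makes $\psi$ concave. We repeatedly use a standard
fact: if differentiable convex or concave functions converge pointwise, their
derivatives converge wherever the limit is differentiable.

\subsection{Phase transition in $\D=\infty$}\label{sec:phase}

Let $c>0$ depend on $\D$ in any way for which
\begin{equation}
\gamma\doteq\lim_{\D\to\infty}\frac1\nu\ln(1+c^{-2})\in[0,\infty]
\end{equation}
exists. Define $t\in[0,1]$ and $T_c$ by
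\begin{equation}\label{eq:Tc}
t-1-\ln t=\gamma,\qquad T_c=e^{-t},
\end{equation}
with $t=0$ for $\gamma=\infty$. We show that \emph{as $\D\to\infty$ at fixed
$T\neq T_c$,}
\begin{equation}\label{eq:phase}
\lim pv=\lim\frac{u}{\nu}=
\begin{cases}T,&T>T_c,\\ tT_c=e^{-1-\gamma},&T<T_c.\end{cases}
\end{equation}

By (\ref{eq:lower}), $p\geq p_\FD$, and (\ref{eq:uniform}), we have
$p_*/2\leq p\leq Cp_*$. At fixed $m$ and $T$, Laplace's method gives
\begin{equation}
\frac{\ln p_\FD}{\nu}\to\Lambda_\FD=
\begin{cases}\ln T+m/T,&m\leq T,\\ 1+\ln m,&m\geq T,\end{cases}
\end{equation}
and $p_\FD/p_\MB\to1$ whenever $m$ tends to a limit below $T$. For $m>0$,
Eq.~(\ref{eq:ratio}) gives $\nu^{-1}\ln(p_0+p_S)\to\gamma+1+\ln m$. Hence
$\nu^{-1}\ln p$ tends to $\Lambda_\FD$ for $m\leq0$ and to
$\max(\Lambda_\FD,\gamma+1+\ln m)$ for $m>0$. This limit is negative below and
positive above
\begin{equation}\label{eq:minf}
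m_\infty(T)=\begin{cases}-T\ln T,&T\geq T_c,\\ e^{-1-\gamma},&T\leq T_c.
\end{cases}
\end{equation}
The two branches meet at the point specified by (\ref{eq:Tc}).

For any $\lambda>0$, $p$ is thus exponentially small at
$\mu=\nu(m_\infty-\lambda)$ and exponentially large at
$\mu=\nu(m_\infty+\lambda)$. By convexity, the solution of $\partial_\mu p=1$
satisfies $\mu/\nu\to m_\infty$. Since
$\nu(m_\infty-\lambda)-o(1)\leq\psi\leq\mu$, also $\psi/\nu\to m_\infty$. Then
$u/\nu\to m_\infty-T\partial_Tm_\infty$, which is the claim for $u$.

For $pv=p/\partial_\mu p$ we need the sharper asymptotics of
Sec.~\ref{sec:analysis}. If $p(\mu+y)/p(\mu)\to e^{y/\Theta}$ for every fixed
$y$, then convexity gives $pv\to\Theta$. There are four cases.

(i) For $T>T_c$ we have $m_\infty<T$, and $p_S$ and $p_0$ are exponentially
smaller than $p_\FD$. Thus $p\sim p_\MB$ by (\ref{eq:uniform}), and $\Theta=T$.

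(ii) For $T<T_c$ and $0<\gamma<\infty$, $p_\FD$ is exponentially smaller than
$p_S$. Thus $p\sim p_S$ and $\Theta=m_\infty$.

(iii) For $T<T_c$ and $\gamma=0$ we have $\tau=eT<1$. Along any subsequence on
which $c^2/m\to a\in[0,\infty]$, either $p\sim p_S$ or $p\sim A(a,\tau)p_0$.
Again $\Theta=m_\infty$.

(iv) For $T<T_c$ and $\gamma=\infty$, Eq.~(\ref{eq:virial}) gives
$0\leq pv\leq u/\nu\to0$.

This completes the proof of (\ref{eq:phase}). For $\gamma<\infty$, cases
(i)--(iii) also give the isobar, because the condition $p=1$ likewise implies
$\mu/\nu\to m_\infty$. The volume then follows (\ref{eq:phase}), with $T$ and
$c^2$ measured in units of $p^{1/(\nu+1)}$.

The value $\gamma=0$ yields the FD result of Ref.~\cite{PMK07b}, $T_c=1/e$ with
a continuous isochore. It is now established for every coupling that is not
exponentially small in $\D$. The value $\gamma=\infty$ yields the BE result,
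$T_c=1$ with $pv=0$ below. In between, $T_c$ takes all intermediate values and
the transition is of first order. The latent heat per particle is, to leading
order,
\begin{equation}\label{eq:latent}
\Delta u=\nu(1-t)e^{-t},
\end{equation}
with $1-t\simeq\sqrt{2\gamma}$ near the fermion end. The large occupancy of the
sea lets it overtake the classical gas while $m$ is still below $T$, that is,
before its edge has reached the peak of the Maxwell distribution. The energy
must then jump.

\subsection{Rounding of the first-order transition}

In finite $\D$ the jump is rounded, as Sec.~\ref{sec:analytic} requires. Let
$0<\gamma<\infty$. Define $\mu_*$ by $\partial_\mu p_S(\mu_*)=1$, and let $T_*$
be the root of $\nu\ln T_*+\mu_*/T_*=0$ that exceeds $\mu_*/\nu$. Then
$\mu_*/\nu\to tT_c$ and $T_*\to T_c$. At $T=T_*(1+s/\nu)$ and $\mu=\mu_*+y$,
Eq.~(\ref{eq:uniform}) gives
\begin{equation}
p\to tT_c\,e^{y/(tT_c)}+T_c\,e^{(1-t)s+y/T_c}.
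\end{equation}
The derivative in $y$ converges as well. We impose $\partial_\mu p=1$ and denote
by $x=e^{y/(tT_c)}$ the share of the density contributed by the sea. The result
is
\begin{equation}\label{eq:round}
pv\to T_c\,[1-(1-t)x],\qquad\frac{1-x}{x^t}=e^{(1-t)s}.
\end{equation}
The second equation has one root $x\in(0,1)$ for each real $s$. The transition
region has a width of order $1/\D$. The sum of two exponentials recalls the
finite-size theory of first-order transitions \cite{BK90}, with dimension in the
role of volume.

\subsection{Heat capacity near the continuous transition}

At the fermion end the transition region is wider. Suppose that
\begin{equation}
\frac{1}{c^2\sqrt\nu}\to w\in[0,\infty),
\end{equation}
so that $T_c=1/e$. Set $T=T_c(1+s/\sqrt\nu)$ and $\mu=T_c(\nu+y)$. Stirling's
formula and (\ref{eq:ratio}) give $\sqrt\nu\,p_0\to T_ce^y/\sqrt{2\pi}$ and
$p_S/(\sqrt\nu\,p_0)\to w$.

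The ratio $p_\FD/p_0$ is (\ref{eq:pphi}) with $F_{\tau_\D}$ in place of
$\phi_\D$. Negative $x$ contribute $O(1)$. For $x=\sqrt\nu\,z>0$ the integrand
tends to $e^{sz-z^2/2}$. It has an integrable majorant, because
$\nu[\ln(1+z/\sqrt\nu)-z/\sqrt\nu]$ decreases with $\nu$ and may be bounded by
its value at a large fixed $\nu$. Thus
\begin{equation}
\frac{p_\FD}{\sqrt\nu\,p_0}\to M(s)\doteq\int_0^\infty dz\,e^{sz-z^2/2}.
\end{equation}
With $W\doteq w+M$, Eq.~(\ref{eq:uniform}) gives
$p\to T_ce^yW(s)/\sqrt{2\pi}$. Maximizing over $y$ in (\ref{eq:psi}), we find
\begin{equation}
\psi-\nu T_c\to-T_c\left[1+\ln\frac{W(s)}{\sqrt{2\pi}}\right].
\end{equation}
Concavity permits differentiation, with the result
\begin{equation}\label{eq:caloric}
\frac{u-\nu T_c}{\sqrt\nu\,T_c}\to\frac{d}{ds}\ln[w+M(s)].
\end{equation}
The scaled heat capacity $C_v/\nu$, averaged over any interval of $s$, therefore
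converges to the corresponding average of $(\ln W)''$. From $M'=1+sM$ we obtain
\begin{equation}\label{eq:cv}
(\ln W)''=1+\frac{(sw-1)\,W'/W-w}{W}.
\end{equation}

For $w=0$, which includes every fixed $c>0$, the profile is that of the FD gas.
It runs from $0$ to $1$ and stays below the MB value $1$. This resolves the step
function found in Ref.~\cite{PMK07b}. For any $w>0$, expression (\ref{eq:cv})
exceeds $1$ at large $s$, since $W'/W\sim s$. The heat capacity then has a peak,
a precursor of the latent heat. It appears already at $c\sim\D^{-1/4}$, long
before the isochore (\ref{eq:phase}) is affected.

\subsection{Degenerate phase}

At fixed $c$ and $T<1/e$ the system is in the regime (\ref{eq:regime}) with
$a=ec^2$ and $\tau=eT$. By (\ref{eq:edgelimit}) and (\ref{eq:strict}), the ratio
$p/p_\FD$ at equal $\mu$ tends to a number larger than one. The FD replacement
of Ref.~\cite{PMK07b} thus fails throughout the low-temperature phase. To see
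the effect at fixed density, put $e\mu=\nu+\frac12\ln(2\pi\nu)+y$. Then
$p\to Ae^{y-1}$, and (\ref{eq:psi}) gives
\begin{equation}\label{eq:shift}
\psi-\psi_\FD\to-\frac1e\ln\frac{A(ec^2,eT)}{A(\infty,eT)}<0.
\end{equation}
This shift is of order one while $\psi$ is of order $\D$, which explains why the
leading-order isochore does not depend on $c$.

At $\tau=0$ the amplitude can be found in closed form. The link between
equations of Lieb-Liniger type and random walks with absorbing barriers goes
back to Reich (see Ref.~\cite{FLM22}). We need two identities of Spitzer and
Baxter \cite{Spit56,Fell71}. Let $L_j=\max(S_0,\ldots,S_j)$. Let $\mathcal{E}_j$
be the event that $S_1,\ldots,S_j$ are all negative, with $\mathcal{E}_0$
certain. For $0\leq r<1$ and $\lambda\geq0$,
\begin{align}
\sum_{j\geq0}r^j\langle e^{-L_j}\rangle
&=\exp\sum_{j\geq1}\frac{r^j}{j}\langle e^{-(S_j)_+}\rangle,\label{eq:S1}\\
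\sum_{j\geq0}r^j\langle e^{\lambda S_j};\mathcal{E}_j\rangle
&=\exp\sum_{j\geq1}\frac{r^j}{j}\langle e^{\lambda S_j};S_j<0\rangle.
\label{eq:S2}
\end{align}
For our walk all terms decay exponentially in $j$, so we may set $r=1$.

Equation~(\ref{eq:edge}) now reads $\phi=\epsilon_-$, where
$\epsilon(x)=x-\langle\phi(x+X)\rangle$ increases strictly and has a single zero
$b$. We iterate this relation starting from $x=b$. The remainder vanishes by the
quadratic bound on $\phi$, and we obtain
$\sum_{j\geq0}\langle b+S_j;\mathcal{E}_j\rangle=0$. The logarithmic derivative
of (\ref{eq:S2}) at $\lambda=0$ then gives
\begin{equation}
b=\sum_{j\geq1}\frac1j\langle(S_j)_-\rangle.
\end{equation}
The function $n=-\phi'$ is polynomially bounded, vanishes for $x>b$, and
satisfies $n=1+\langle n(x+X)\rangle$ for $x<b$. Iteration yields
$n(x)=\sum_{j\geq0}\Prob(L_j<b-x)$. After an integration by parts,
\begin{equation*}
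A(a,0)=\int dx\,e^xn(x)=e^b\sum_{j\geq0}\langle e^{-L_j}\rangle.
\end{equation*}
The variance of $S_j$ is twice its mean, which implies
$\langle e^{-(S_j)_+}\rangle=2\,\Prob(S_j<0)$. Using (\ref{eq:S1}) and
evaluating the Gaussian averages, we arrive at
\begin{multline}\label{eq:A0}
\ln A(a,0)=\sum_{j\geq1}\frac1j\bigg[\Big(1-\frac{ja}{2}\Big)
\mathrm{erfc}\frac{\sqrt{ja}}{2}\\
+\sqrt{\frac{ja}{\pi}}\,e^{-ja/4}\bigg].
\end{multline}
The two series that enter here are known from the theory of the Gaussian random
walk \cite{JL07}. The amplitude tends to the FD value $1$ as $a\to\infty$. By
(\ref{eq:uniform}) it diverges like $e/a$ as $a\to0$.

\section{Conclusion}\label{sec:concl}

The generalized NLS model with $c>0$ has no phase transition in any finite $\D$.
For $\D\to\infty$ its pressure is given, in all regimes and with vanishing
relative error, by (\ref{eq:uniform}) and (\ref{eq:edgelimit}).

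The passage from fermions to bosons takes place in three stages. (i) For $c$ of
order one, the Fermi edge is reshaped and the degenerate pressure acquires the
amplitude $A$. (ii) For $c\sim\D^{-1/4}$, the critical profile changes and the
heat capacity develops a peak. (iii) For $c\sim e^{-\gamma\D/4}$, the transition
is of first order and moves from $T_v/e$ to $T_v$ as $\gamma$ grows.

Two limitations remain. The convergence of the heat capacity is proved for
averages over temperature intervals and not pointwise. For $0<\tau<1$ and finite
$a$, the amplitude $A(a,\tau)$ is determined uniquely by (\ref{eq:edge}), but we
have no closed form for it.

\end{document}
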